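\documentclass[english,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dn}{\partial_\nu}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\Vb}{V_{\rm bi}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Determination of the Doping Profile in Bipolar Drift-Diffusion-Poisson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the voltage-current map determines the doping profile in the stationary drift-diffusion-Poisson system with electrons, holes and an unknown recombination rate. Only small voltages are applied, and only the total current density on the boundary is measured. The profile may be any bounded function that is smooth near the contacts. There is exactly one exception: two uniformly doped samples with equal conductivity. We also obtain results for measurements on a small piece of one contact. The nonlinearity is essential, since uniqueness fails for the map linearized at equilibrium.
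\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the \emph{inverse doping problem}: to find the density of ionized impurities inside a semiconductor from electrical measurements at its contacts. This density, the doping profile, fixes the position of the $p$-$n$ junctions and hence the behavior of the device.

The standard device model is the drift-diffusion-Poisson system for electrons and holes \cite{Ma}, and the basic measurement is the current produced by an applied voltage. The corresponding inverse problem was formulated by Burger, Engl, Markowich and Pietra \cite{BEMP}; see \cite[Section~3.4]{BELM} for the question of identifiability. If one discards the holes and the recombination and linearizes at equilibrium, the problem becomes Calder\'on's conductivity problem. This \emph{unipolar} model underlies much of the later theory, for example \cite{IM,TJ}. The \emph{bipolar} model, which keeps both carriers, has been studied numerically in its linearized form \cite{Le,LMZ}. To our knowledge, no general uniqueness theorem is known for its voltage-current map, even without recombination.

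Lai, Li and Sun \cite{LLS} recently took up the question of which data suffice, and answered it for the Vlasov-Poisson system with one species. Their measurements are microscopic: thin beams of arbitrarily high speed are injected, and the outflow is resolved in position and velocity. Here we answer the question for the bipolar drift-diffusion model and its macroscopic data. The difficulty is that the system has three unknowns, while an Ohmic contact controls only one of the three boundary values and reports only one combination of the three fluxes. We show that the missing measurements are encoded in the nonlinear dependence of the current on the voltage.

\subsection{Mathematical problem setup and main results}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain with connected boundary and outer normal $\nu$. The boundary consists of a closed set $\Gamma_D$ of Ohmic contacts and an insulating part $\Gamma_I$, which may be empty. In scaled variables, the potential $V$ and the densities $n,p$ of electrons and holes satisfy
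\begin{equation}\label{eq:main}
\left\{\begin{array}{ll}
\lambda^2\Delta V=n-p-N & \text{in }\Omega,\\
\Div J_n=R,\qquad J_n=\mu_n(\nabla n-n\nabla V) & \text{in }\Omega,\\
\Div J_p=-R,\quad\ J_p=-\mu_p(\nabla p+p\nabla V) & \text{in }\Omega,\\
(V,n,p)=(\Vb+U,\ e^{\Vb},\ e^{-\Vb}) & \text{on }\Gamma_D,\\
\dn V=\dn n=\dn p=0 & \text{on }\Gamma_I.
\end{array}\right.
\end{equation}
Here $N$ is the doping profile, $\Vb=\arsinh(N/2)$ is the built-in potential, and $U$ is the applied voltage. The Debye length $\lambda$ and the mobilities $\mu_n,\mu_p$ are known positive constants. The recombination rate is
\[
R=r(x,n,p)(np-1),\qquad r\ge0,
\]
which includes the Shockley-Read-Hall and Auger laws. Measurements are made on a nonempty, connected, smooth, relatively open piece $\Gamma$ of $\partial\Omega$ with $\Gamma\subset\Gamma_D$.

We call $(N,r)$ a \emph{device} if the following conditions hold. The profile $N$ lies in $L^\infty(\Omega)$. The function $r$ is measurable in $x$ and smooth in $(n,p)$, and each of its $(n,p)$-derivatives of order $\geq 0$ is bounded when $(n,p)$ stays in a compact subset of $(0,\infty)^2$. Both $N$ and $r$ are smooth in all variables, up to the boundary, for $x$ near $\Gamma_D$. Finally,
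\begin{equation}\label{eq:mob}
\mu_n\ne\mu_p,\qquad\text{or else}\qquad \lambda^2r(x,e^{\Vb},e^{-\Vb})\neq\mu_n\ \text{ for all }x\in\Gamma.
\end{equation}
The first alternative is the physical one; in silicon $\mu_n\approx3\mu_p$.

Let $W^{1,q}_D$ be the closure in $W^{1,q}(\Omega)$ of the smooth functions vanishing near $\Gamma_D$. We assume that
\begin{equation}\label{eq:geom}
-\Delta:W^{1,q}_D\to W^{-1,q}_D:=(W_D^{1,q'})^*\quad\text{is an isomorphism for some }q>d.
\end{equation}
This is automatic if $\partial\Omega$ is smooth and $\Gamma_I=\emptyset$. It also holds for wide classes of mixed problems in two and three dimensions \cite{Gr,DKR}.

Let $\cU_\eps$ be the set of real $U\in C_c^\infty(\R^d)$ with $\supp U\cap\partial\Omega\subset\Gamma$ and $\|U\|_{C^3}<\eps$. For small $\eps$ and $U\in\cU_\eps$, Theorem~\ref{thm:wp} gives a unique solution of \eqref{eq:main} near equilibrium. The \emph{voltage-current map} is
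\[
\Sigma(U)=(J_n+J_p)\cdot\nu\,|_\Gamma .
\]
We write $(V^0,n^0,p^0)$ for the solution at $U=0$, and $r^0(x)=r(x,n^0(x),p^0(x))$.

If $N$ is constant, then $n,p$ are constant and $V$ is harmonic. In that case $\Sigma$ depends only on the conductivity
\[
\sigma_N=\mu_ne^{\Vb}+\mu_pe^{-\Vb}=(\mu_n+\mu_p)\sqrt{1+N^2/4}+(\mu_n-\mu_p)N/2 .
\]
This function of $N$ takes every value above its minimum twice. Our main result says that there is no other ambiguity.

\begin{thm}\label{thm:uniqueness}
Let $d\ge3$, let $\partial\Omega$ be smooth, and let $\Gamma=\partial\Omega$. Suppose that two devices $(N_1,r_1)$ and $(N_2,r_2)$ satisfy $\Sigma_1=\Sigma_2$ on $\cU_\eps$ for some $\eps>0$. Then one of the following holds:
\begin{itemize}
\item[(i)] $N_1=N_2$ and $r_1^0=r_2^0$ almost everywhere in $\Omega$;
\item[(ii)] $N_1$ and $N_2$ are constant, and $\sigma_{N_1}=\sigma_{N_2}$.
\end{itemize}
\end{thm}

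There is no smallness or genericity assumption on the profiles. They may have abrupt interior junctions of any shape, and their boundary values are not assumed known. We also have results with partial data.

\begin{thm}\label{thm:partial}
Theorem~\ref{thm:uniqueness} remains true, with $\Gamma$ arbitrarily small, in each of the following settings.
\begin{itemize}
\item[(a)] $d=2$, $\partial\Omega$ is smooth, $\Gamma_I=\emptyset$, and $N_j,r_j$ are smooth for $x\in\overline\Omega$.
\item[(b)] $d\ge3$, the geometry is any one satisfying \eqref{eq:geom}, and $(N_1,r_1)=(N_2,r_2)$ for $x$ near $\partial\Omega$. In addition, either $N_1$ is constant near $\partial\Omega$, or $N_1$ takes its largest or smallest value at a point of $\Gamma$.
\end{itemize}
\end{thm}

Part (b) allows insulating walls. It covers a structure buried in a uniform substrate, and a contact placed on the most heavily doped region. Both theorems follow from Theorem~\ref{thm:reduction}, which in every geometry reduces the problem to the linear Calder\'on problem for a $2\times2$ potential. They cannot be obtained from the derivative $\Sigma'(0)$ alone.

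\begin{prop}\label{prop:linear}
Let $r$ be independent of $(n,p)$, for instance $r=0$. There are distinct nonconstant smooth profiles $N_\pm$, equal to the same constant near $\partial\Omega$, with $\Sigma_+'(0)=\Sigma_-'(0)$.
\end{prop}

Several of our tools are classical. Oscillating data were used to determine coefficients at the boundary by Kohn and Vogelius \cite{KV} and by Sylvester and Uhlmann \cite{SU88}. Linearization of a nonlinear boundary map goes back to Isakov \cite{Is}, and the use of higher linearizations to gain information was developed in \cite{KLU,FO,LLLS}. For the final linear step we rely on \cite{SU87,AU,IY}. Inverse problems for related electrochemical systems, in which the boundary concentrations can be prescribed, are studied in \cite{AGS}.

Our strategy is to add a rapidly oscillating voltage to an arbitrary small bias $U$. The response lives in a thin layer at the contact, and its expansion determines $\dn V$, $\dn n$ and $\dn p$ separately. Since this holds for every bias, the resulting identities can be differentiated in $U$ again. Doing so reveals how the device would respond if the densities at the contact were changed, although no experiment changes them. This second step needs the densities to have a nonzero gradient at the contact. When it fails, we show that the linear problem has a reflection symmetry, which forces $N$ to be constant.

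Section~\ref{sec:forward} treats the forward problem and the boundary layer. Section~\ref{sec:inverse} contains the reduction and the proofs of the results above.

\section{The forward problem}\label{sec:forward}
\subsection{Notation}
We write $\nabla_T$ for the tangential gradient on $\Gamma$. Dot products are complex bilinear. When two devices are compared, $\delta X=X_1-X_2$ is the difference of their values of a quantity $X$.

Using the Poisson equation, we rewrite the system for $Y=(V,n,p)$ as
\begin{equation}\label{eq:nondiv}
\Delta V=\lambda^{-2}(n-p-N),\qquad \Delta n-\nabla V\cdot\nabla n=F,\qquad \Delta p+\nabla V\cdot\nabla p=G,
\end{equation}
where
\[
F(x,n,p)=\lambda^{-2}n(n-p-N)+R/\mu_n,\qquad G(x,n,p)=-\lambda^{-2}p(n-p-N)+R/\mu_p .
\]
Subscripts on $F$ and $G$ denote partial derivatives. On $\Gamma$ these derivatives do not depend on $U$, and
\begin{equation}\label{eq:coupling}
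(F_p,G_n)=\big(n(r/\mu_n-\lambda^{-2}),\ p(r/\mu_p-\lambda^{-2})\big)\ne(0,0)\qquad\text{on }\Gamma.
\end{equation}
This is the only use of \eqref{eq:mob}.

A dot denotes the derivative with respect to $U$ in a direction $f\in C_c^\infty(\Gamma)$, extended linearly to complex $f$. The derivative $\dot Y=(\varphi,a,b)$ has Dirichlet data $(f,0,0)$ and solves
\begin{equation}\label{eq:lin}
\begin{aligned}
\Delta\varphi&=\lambda^{-2}(a-b),\\
\Delta a&=\nabla V\cdot\nabla a+\nabla n\cdot\nabla\varphi+F_na+F_pb,\\
\Delta b&=-\nabla V\cdot\nabla b-\nabla p\cdot\nabla\varphi+G_na+G_pb.
\end{aligned}
\end{equation}
Write \eqref{eq:lin} as $\Delta X=MX$, and set $\mathfrak a(X,Z)=\int_\Omega(\nabla X:\nabla Z+MX\cdot Z)$. A weak solution is an $X\in(W^{1,q})^3$ with $\mathfrak a(X,\cdot)=0$ on $(W^{1,q}_D)^3$. An \emph{adjoint solution} is a $Z=(\Phi,A,B)\in(W^{1,q})^3$ with $\mathfrak a(\cdot,Z)=0$ on $(W_D^{1,q})^3$. It satisfies
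\begin{equation}\label{eq:adj}
\begin{aligned}
\Delta\Phi&=-\Div(A\nabla n)+\Div(B\nabla p),\\
\Delta A&=-\Div(A\nabla V)+F_nA+G_nB+\lambda^{-2}\Phi,\\
\Delta B&=\Div(B\nabla V)+F_pA+G_pB-\lambda^{-2}\Phi.
\end{aligned}
\end{equation}

We use the classical unique continuation theorem in the following form. Suppose that a vector function satisfies $|\Delta\Psi|\le C|\Psi|$ locally in a connected open set and up to an open piece of $\Gamma$. If its Cauchy data vanish on that piece, then $\Psi=0$.

\subsection{Properties of the equilibrium}
At $U=0$ we have $n^0=e^{V^0}$ and $p^0=e^{-V^0}$, where
\begin{equation}\label{eq:PB}
\lambda^2\Delta V^0=2\sinh V^0-N,\qquad V^0|_{\Gamma_D}=\Vb,\qquad\dn V^0|_{\Gamma_I}=0 .
\end{equation}
This monotone problem has a unique solution in $H^1\cap L^\infty$ \cite{Ma}, and \eqref{eq:geom} places it in $W^{1,q}$. Put $\alpha=(\mu_nn^0)^{1/2}$ and $\beta=(\mu_pp^0)^{1/2}$, and consider
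\begin{equation}\label{eq:uv}
\Div(\alpha^2\nabla u)=r^0(u+v)=\Div(\beta^2\nabla v),
\end{equation}
with Dirichlet data on $\Gamma_D$ and zero flux on $\Gamma_I$. This problem is symmetric and coercive. The next lemma is the weak form of the known decoupling of the linearized system at equilibrium \cite{BELM}.

\begin{lem}\label{lem:eq}
Let $U=0$, let $X=(\varphi,a,b)\in(W^{1,q})^3$, and let $u^*,v^*\in W^{1,q}$. Set
\begin{equation}\label{eq:change}
u=a/n^0-\varphi,\qquad v=b/p^0+\varphi,\qquad Z=(-\alpha^2u^*+\beta^2v^*,\ \mu_nu^*,\ \mu_pv^*).
\end{equation}
If $X$ or $Z$ belongs to $(W_D^{1,q})^3$, then
\[
\mathfrak a(X,Z)=\int_\Omega\alpha^2\nabla u\cdot\nabla u^*+\beta^2\nabla v\cdot\nabla v^*+r^0(u+v)(u^*+v^*).
\]
\end{lem}
\begin{proof}
We drop the superscript $0$ and write $Z=(-nA+pB,A,B)$. We have
\[
F_na+F_pb=a\Delta V+\lambda^{-2}n(a-b)+r(u+v)/\mu_n .
\]
Hence the terms of $\mathfrak a(X,Z)$ that contain $A$ add up to
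\[
\int_\Omega(\nabla a-n\nabla\varphi)\cdot\nabla A+A\nabla V\cdot\nabla a+aA\Delta V+r(u+v)u^* .
\]
Now use $\int aA\Delta V=-\int\nabla V\cdot\nabla(aA)$ and $\nabla a-a\nabla V-n\nabla\varphi=n\nabla u$. The terms that contain $B$ are treated in the same way.
\end{proof}

The substitution $\Psi=(\alpha u,\beta v)$ turns \eqref{eq:uv} into
\begin{equation}\label{eq:Q}
\Delta\Psi=Q\Psi,\qquad
Q=\begin{pmatrix}\Delta\alpha/\alpha&0\\0&\Delta\beta/\beta\end{pmatrix}
+r^0\begin{pmatrix}\alpha^{-2}&(\alpha\beta)^{-1}\\(\alpha\beta)^{-1}&\beta^{-2}\end{pmatrix}.
\end{equation}
It preserves coercivity. It also preserves the Neumann condition on $\Gamma_I$, because $\dn V^0=0$ there. The entries of the first matrix are $\frac14|\nabla V^0|^2\pm\frac12\Delta V^0$. Thus $Q$ lies in $L^{q/2}(\Omega)$, is locally bounded in $\Omega$, and is smooth near $\Gamma$. For $f\in C_c^\infty(\Gamma)^2$ we define $\Lambda_Qf=\dn\Psi|_\Gamma$, where $\Psi$ solves \eqref{eq:Q} with $\Psi=f$ on $\Gamma_D$ and $\dn\Psi=0$ on $\Gamma_I$. The operator $\Lambda_Q$ is symmetric. The constant solution $(1,-1)$ of \eqref{eq:uv} gives the solution
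\[
\Psi^0=(\alpha,-\beta)
\]
of \eqref{eq:Q}, from which $V^0$, and then $N$, can be read off.

\subsection{Proof of the well-posedness}
Well-posedness for small voltages is classical \cite{Ma,BEMP}. We include the version that we need.

\begin{thm}\label{thm:wp}
For each device there is $\eps>0$ such that the following holds for $U\in\cU_\eps$.
\begin{itemize}
\item[(a)] System \eqref{eq:main} has a unique solution $Y[U]$ in a fixed $W^{1,q}$-neighborhood of the equilibrium. For each $h\in C_c^\infty(\Gamma)^3$, both \eqref{eq:lin} and its adjoint have a unique solution with Dirichlet data $h$. We denote the adjoint one by $Z^h[U]=(\Phi^h,A^h,B^h)$.
\item[(b)] Near $\Gamma$ these solutions are smooth up to the boundary, jointly with any smooth parameters in $U$. Locally near $\Gamma$ they depend continuously in $C^2$ on $U\in C^3$.
\item[(c)] If $f$ and $h$ have disjoint supports and $\dot Y$ is the derivative in the direction $f$, then
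\begin{equation}\label{eq:green}
\int_\Gamma h\cdot\dn\dot Y=\int_\Gamma f\,\dn\Phi^h .
\end{equation}
\item[(d)] Call $h=(h_\Phi,h_A,h_B)$ \emph{balanced} if $h_\Phi=-nh_A+ph_B$ on $\Gamma$. For balanced $h$ and $U=0$, the pair $(A^h/\mu_n,B^h/\mu_p)$ solves \eqref{eq:uv}, and
\begin{equation}\label{eq:balanced}
\dn\Phi^h=-n\,\dn A^h+p\,\dn B^h\qquad\text{on }\Gamma\setminus\supp h .
\end{equation}
\end{itemize}
\end{thm}
\begin{proof}
Since $q>d$, the embeddings $W^{1,q}\subset C(\overline\Omega)$ and $L^{q/2}\subset W_D^{-1,q}$ are compact. The lower order terms in \eqref{eq:nondiv} define a smooth map from a neighborhood of the equilibrium in $W^{1,q}$ to $L^{q/2}$. By \eqref{eq:geom}, the maps $X\mapsto\mathfrak a(X,\cdot)$ and $Z\mapsto\mathfrak a(\cdot,Z)$ are Fredholm of index zero from $(W_D^{1,q})^3$ to $(W_D^{-1,q})^3$.

Let $X$ be in the kernel of the first map at $U=0$. Lemma~\ref{lem:eq} with $(u^*,v^*)=(u,v)$ gives $u=v=0$. Then $\lambda^2\Delta\varphi=(n^0+p^0)\varphi$, so $X=0$. The first map is therefore invertible. By duality the second is injective, hence invertible. The implicit function theorem now gives (a).

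Near $\Gamma$, local elliptic estimates give $Y\in W^{2,q/2}$. This improves the integrability of $\nabla Y$, since $2/q-1/d<1/q$. After finitely many steps $\nabla Y$ is H\"older continuous, and Schauder estimates apply, first to $Y$ and then to the linear systems. Each step preserves the smooth dependence on the data. This proves (b).

For (c), integration by parts shows that both sides of \eqref{eq:green} equal $\mathfrak a(\dot Y,Z^h)$. The remaining boundary terms contain a product of $f$ and $h$, so they vanish.

By (a) and Lemma~\ref{lem:eq}, solutions of \eqref{eq:uv} with data in $C_c^\infty(\Gamma)^2$ lie in $W^{1,q}$. Let $(u^*,v^*)$ be the one with data $(h_A/\mu_n,h_B/\mu_p)$. By the same lemma, the function $Z$ in \eqref{eq:change} is an adjoint solution. Its Dirichlet data are $h$, so $Z=Z^h$. This proves (d).
\end{proof}

\subsection{Response to an oscillating voltage}\label{sec:layer}
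Fix $x_0\in\Gamma$ and boundary normal coordinates $(x',t)$ near it, where $t\geq0$ is the distance to $\Gamma$. Let $\psi(x')$ be a real function with $\psi(x_0)=0$ and $|\nabla_T\psi|=1$ near $x_0$. The unit vector $\nabla_T\psi(x_0)$ can be prescribed freely. Let $\chi\in C_c^\infty(\Gamma)$ have small support and equal $1$ near $x_0$. For large $k$ set
\[
\xi=\nabla_T\psi,\qquad\zeta=\nu+i\xi,\qquad s=kt,\qquad E=e^{k(i\psi-t)},\qquad g=\chi e^{ik\psi}.
\]
\emph{Unless another direction is named, dots denote derivatives in the direction $g$, at a fixed bias $U\in\cU_\eps$.}

Let $\cS^m$ be the class of $k$-dependent functions near $x_0$ that have an expansion
\[
u\sim E\sum_{j\ge0}k^{m-j}P_j(x',s),
\]
where each $P_j$ is a polynomial in $s$ with smooth coefficients. This means that, for every $l$, all sufficiently long partial sums approximate $u$ up to $O(k^{-l})$ in $C^l$. By Taylor's formula, multiplication by a smooth function that is $O(t^j)$ maps $\cS^m$ to $\cS^{m-j}$. With a prime for $\partial_s$, we also have
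\begin{equation}\label{eq:rules}
\nabla(PE)\equiv k(P\zeta-P'\nu)E\mod\cS^0,\qquad\Delta(PE)\equiv k^2(P''-2P')E\mod\cS^1 .
\end{equation}

\begin{lem}\label{lem:calculus}
\begin{itemize}
\item[(a)] Let $u$ belong to some $\cS^{m'}$ and vanish on $\Gamma$. Suppose that $\Delta u\equiv k^mT(x',s)E$ modulo $\cS^{m-1}$. Then $u\in\cS^{m-2}$ and
\[
\dn u=k^{m-1}g\int_0^\infty Te^{-2s}\,ds+O(k^{m-2}).
\]
If $T$ does not depend on $s$, then $u\equiv-\frac12k^{m-1}T\,tE$ modulo $\cS^{m-3}$.
\item[(b)] The derivatives $\dot Y$ and $\dot Z^h$ belong to $\cS^0$. So does the solution of \eqref{eq:Q} with Dirichlet data $ge$, for any constant vector $e$.
\end{itemize}
\end{lem}
\begin{proof}
For a polynomial $T$, the equation $P''-2P'=T$ has exactly one polynomial solution with a given value $P(0)$. It satisfies $-P'(0)=\int_0^\infty Te^{-2s}ds$. Together with \eqref{eq:rules} and $\dn=-\partial_t$, this gives (a).

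Each system in (b) has principal part $\Delta$. For $\dot Z^h$ there is also a source, which lies in $\cS^2$ once $\dot Y\in\cS^0$ is known. Solving the above equation order by order gives a formal solution with exact Dirichlet data, whose coefficients are supported in $\supp\chi$. Truncate it and cut it off in $t$. The residual is as small a power of $k$ as we wish. The same then holds for the error in $H^1(\Omega)$, by Theorem~\ref{thm:wp} or by coercivity, and for the error in $C^l$ near $x_0$, by local elliptic estimates.
\end{proof}

We will often use the values $\int_0^\infty e^{-2s}ds=\frac12$ and $\int_0^\infty se^{-2s}ds=\frac14$.

\begin{lem}\label{lem:leading}
We have $\varphi\equiv E$ modulo $\cS^{-1}$, and
\begin{equation}\label{eq:ab}
a\equiv-\tfrac12(\nabla n\cdot\zeta)\,tE,\qquad b\equiv\tfrac12(\nabla p\cdot\zeta)\,tE\mod\cS^{-2}.
\end{equation}
If $x_0\notin\supp h$, then $Z^h=(\Phi,A,B)$ satisfies
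\begin{equation}\label{eq:AB}
\dot A\equiv\tfrac12(\dn A)\,tE,\qquad\dot B\equiv-\tfrac12(\dn B)\,tE,\qquad\dot\Phi\equiv0\mod\cS^{-2},
\end{equation}
and
\begin{equation}\label{eq:Phi}
\dn\dot\Phi=\frac{H}{4k}\,g+O(k^{-2}),\qquad\text{where }H:=\dn n\,\dn A+\dn p\,\dn B .
\end{equation}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:calculus}(b), the right sides of \eqref{eq:lin} lie in $\cS^1$. Hence $\varphi-E$, $a$ and $b$ lie in $\cS^{-1}$. It follows that $\Delta a\equiv k(\nabla n\cdot\zeta)E$ and $\Delta b\equiv-k(\nabla p\cdot\zeta)E$ modulo $\cS^0$, which gives \eqref{eq:ab}.

Differentiating \eqref{eq:adj} gives $\dot Z\in\cS^{-1}$ in the same way. Since $A$ and $B$ vanish on $\Gamma$ near $x_0$, we get
\[
\Delta\dot A\equiv-\nabla A\cdot\nabla\varphi\equiv-k(\dn A)E,\qquad\Delta\dot B\equiv k(\dn B)E\mod\cS^0 .
\]
This gives the formulas for $\dot A$ and $\dot B$. Finally,
\[
\Delta\dot\Phi=-\Div(\dot A\nabla n+A\nabla a)+\Div(\dot B\nabla p+B\nabla b).
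\]
Use $\nabla(tE)\equiv(s\zeta-\nu)E$ and $A=-t\,\dn A+O(t^2)$. Modulo $\cS^{-1}$,
\begin{align*}
\Div(\dot A\nabla n+A\nabla a)&\equiv\nabla\dot A\cdot\nabla n+\nabla A\cdot\nabla a+A\Delta a\\
&\equiv\dn A\,\big[\tfrac12(s\zeta-\nu)\cdot\nabla n-\tfrac12(s-1)\nabla n\cdot\zeta-s\,\nabla n\cdot\zeta\big]E\\
&=\dn A\,\big[-\tfrac12\dn n+(\tfrac12-s)\nabla n\cdot\zeta\big]E .
\end{align*}
The integral of the last bracket against $e^{-2s}$ is $-\frac14\dn n$. For $(B,p)$ all signs are reversed. Lemma~\ref{lem:calculus}(a) now gives $\dot\Phi\in\cS^{-2}$ and \eqref{eq:Phi}.
\end{proof}

\begin{lem}\label{lem:offdiag}
Let $Q,Q'$ be potentials of the form \eqref{eq:Q}, or conjugates of such potentials by constant orthogonal matrices. If $\Lambda_Qf=\Lambda_{Q'}f$ on $\Gamma\setminus\supp f$ for every $f$, then $\Lambda_Q=\Lambda_{Q'}$.
\end{lem}
\begin{proof}
The distribution $f\mapsto(\Lambda_Qf-\Lambda_{Q'}f)(x_0)$ is supported at $x_0$, so it is a finite combination of derivatives at $x_0$. Its value on $f=ge$ is a polynomial in $k$, whose top coefficient is the principal symbol at $\xi(x_0)$ applied to $e$. The difference of the two solutions vanishes on $\Gamma$ and has its Laplacian in $\cS^0$. By Lemma~\ref{lem:calculus} the polynomial is $O(k^{-1})$, hence zero. As $e$ and $\xi(x_0)$ are arbitrary, the distribution vanishes.
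\end{proof}

\section{Reconstruction of the doping profile}\label{sec:inverse}
Call a device \emph{silent} if $\nabla V^0=0$ on $\Gamma$ and, for every $f\in C_c^\infty(\Gamma)$, the derivative $(\varphi,a,b)$ at $U=0$ in the direction $f$ satisfies
\[
\dn a=\dn b=0\qquad\text{on }\Gamma\setminus\supp f .
\]
Uniformly doped devices are silent. For a silent device $\Psi^0|_\Gamma$ is a constant vector, and we let $S$ be the reflection of $\R^2$ that fixes it. The following result holds in every dimension $d\ge2$ and for every $\Gamma$ and $\Gamma_I$ allowed in the introduction.

\begin{thm}\label{thm:reduction}
Suppose that two devices satisfy $\Sigma_1=\Sigma_2$ on some $\cU_\eps$. Then one of the following holds.
\begin{itemize}
\item[(I)] Neither device is silent, $\Lambda_{Q_1}=\Lambda_{Q_2}$, and $\Psi_1^0,\Psi_2^0$ have the same Cauchy data on $\Gamma$.
\item[(II)] Both devices are silent. For each of them $\Lambda_Q=\Lambda_{SQS}$, and $\Psi^0,S\Psi^0$ have the same Cauchy data on $\Gamma$.
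\end{itemize}
\end{thm}

The proof occupies the next three subsections. In them we repeatedly differentiate, in the direction $g$, an identity that holds for all $U\in\cU_\eps$. The identity read off at $x_0$ then holds again for all $U$ and all admissible $x_0$ and $\xi$.

\subsection{Separation of the fluxes}
Put $\sigma=\mu_nn+\mu_pp$ and $w=\mu_nn-\mu_pp$. The total current is $\nabla w-\sigma\nabla V$, and it is divergence free. Thus
\begin{equation}\label{eq:w}
\Sigma(U)=\dn w-\sigma\dn V,\qquad\Delta w=\nabla\sigma\cdot\nabla V+\sigma\Delta V .
\end{equation}

\begin{prop}\label{prop:fluxes}
If $\Sigma_1=\Sigma_2$ on $\cU_\eps$, then for every $U\in\cU_\eps$,
\[
\delta\sigma=0,\qquad\delta\nabla V=\delta\nabla n=\delta\nabla p=0\qquad\text{on }\Gamma.
\]
Moreover, either $N_1=N_2$ on $\Gamma$, or $N_1|_\Gamma$ and $N_2|_\Gamma$ are two different constants.
\end{prop}
\begin{proof}
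We examine three successive orders of $\dot\Sigma=\dn\dot w-\sigma\dn\varphi$.

\smallskip\noindent{\bf Step 1. Order $k$.}
Lemma~\ref{lem:leading} gives $\dot\Sigma=-k\sigma g+O(1)$. Hence $\delta\sigma=0$ on $\Gamma$.

\smallskip\noindent{\bf Step 2. Order $1$.}
The function $\delta\varphi$ vanishes on $\Gamma$ and has its Laplacian in $\cS^{-1}$. So $\delta\varphi\in\cS^{-3}$, and
\begin{equation}\label{eq:dw1}
\dn\delta\dot w=\sigma\,\dn\delta\varphi=O(k^{-2}).
\end{equation}
On the other hand, $\delta\dot w=0$ on $\Gamma$, and \eqref{eq:w} gives
\begin{equation}\label{eq:dw2}
\Delta\delta\dot w\equiv\nabla\delta\sigma\cdot\nabla\varphi_1+\delta(\nabla V\cdot\nabla\dot\sigma)\mod\cS^{-1}.
\end{equation}
Modulo $\cS^0$ the right side is $k(\dn\delta\sigma)E$. By Lemma~\ref{lem:calculus}(a) and \eqref{eq:dw1}, $\dn\delta\sigma=0$ on $\Gamma$.

\smallskip\noindent{\bf Step 3. Order $k^{-1}$.}
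We now have $\delta\sigma=c(x')t^2+O(t^3)$ with $c$ real. By \eqref{eq:ab}, $\dot\sigma\equiv-\frac12(\nabla w\cdot\zeta)tE$ modulo $\cS^{-2}$. Therefore \eqref{eq:dw2} becomes
\[
\Delta\delta\dot w\equiv\Big(-2cs-\tfrac12\,\delta\big[(\nabla w\cdot\zeta)\,\nabla V\cdot(s\zeta-\nu)\big]\Big)E\mod\cS^{-1}.
\]
Since $\int_0^\infty(s\zeta-\nu)e^{-2s}ds=-\bar\zeta/4$, Lemma~\ref{lem:calculus}(a) and \eqref{eq:dw1} yield
\[
-\tfrac12c+\tfrac18\,\delta\big[(\nabla w\cdot\zeta)(\nabla V\cdot\bar\zeta)\big]=0 .
\]
Taking imaginary parts and varying $\xi$, we get $\delta[\dn V\,\nabla_Tw-\dn w\,\nabla_TV]=0$. On $\Gamma$ we have $\nabla_Tw=\sigma\nabla_T\Vb$ and $\nabla_TV=\nabla_T\Vb+\nabla_TU$. The last identity is thus
\begin{equation}\label{eq:odd}
\Sigma(U)\,\nabla_T\delta\Vb+(\delta\dn w)\,\nabla_TU=0\qquad\text{on }\Gamma .
\end{equation}

\smallskip\noindent{\bf Step 4. Conclusion.}
Take $U|_\Gamma=\tau\operatorname{Re}g$, with $k$ large and then $\tau\neq0$ small. Then $\nabla_TU(x_0)=0$, while $\Sigma(U)(x_0)\ne0$ by Step 1. So \eqref{eq:odd} gives $\nabla_T\delta\Vb=0$, and $\delta\Vb$ is a constant $\kappa$ on $\Gamma$.

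For general $U$, \eqref{eq:odd} now gives $\delta\dn w(x_0)=0$ whenever $\nabla_TU(x_0)\ne0$. A small perturbation of $U$ removes this restriction. By \eqref{eq:w} we get $\delta\dn V=0$, and by Step 2 we get $\delta\dn n=\delta\dn p=0$.

If $\kappa=0$, then $N_1=N_2$ on $\Gamma$. If $\kappa\ne0$, then $\delta\sigma=0$ reads $\mu_nn_2e^{\kappa}=\mu_p/n_2$, so $n_2$ and $n_1=e^\kappa n_2$ are constant on $\Gamma$. In both cases the tangential derivatives of $V,n,p$ agree as well.
\end{proof}

\subsection{Response to a change of the boundary densities}
By \eqref{eq:green}, $\dn\Phi^h$ describes how the measurement $\int_\Gamma h\cdot\dn Y$ responds to the voltage. Likewise $\dn A^h$ and $\dn B^h$ describe how it would respond to the boundary values of $n$ and $p$. The next proposition passes from the first response to the other two.

\begin{prop}\label{prop:densities}
Suppose that $\Sigma_1=\Sigma_2$ on $\cU_\eps$; the two devices may coincide. For $j=1,2$, let $(\Phi_j,A_j,B_j)$ be the adjoint solution of device $j$ with fixed data $h_j\in C_c^\infty(\Gamma)^3$. Let $O=\Gamma\setminus(\supp h_1\cup\supp h_2)$, and assume that $\delta\dn\Phi=0$ on $O$ for all $U\in\cU_\eps$. Then on $O$, for all $U\in\cU_\eps$,
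\begin{gather}
\dn n\;\delta\dn A+\dn p\;\delta\dn B=0,\label{eq:H}\\
(|\nabla n|+|\nabla p|)\,(\delta\dn A)(\delta\dn B)=0.\label{eq:product}
\end{gather}
\end{prop}
\begin{proof}
By Proposition~\ref{prop:fluxes}, $\nabla V$, $\nabla n$ and $\nabla p$ are the same on $\Gamma$ for both devices. Differentiating $\delta\dn\Phi=0$ and using \eqref{eq:Phi}, we get $\delta H=0$, which is \eqref{eq:H}. By continuity, it suffices to prove \eqref{eq:product} where $\nabla_T\Vb\ne0$ and on open sets where $\Vb$ is constant.

\smallskip\noindent{\bf Step 1. Points where $\nabla_T\Vb\ne0$.}
Here $n$ and $p$ have the same boundary values for both devices. By \eqref{eq:ab}, \eqref{eq:AB} and $\dn(tE)=-g$,
\[
\dot H=\tfrac i2\big(\dn A\;\xi\cdot\nabla n-\dn B\;\xi\cdot\nabla p\big)g+O(k^{-1})
=\tfrac i2(\xi\cdot\nabla_T\Vb)(n\,\dn A+p\,\dn B)g+O(k^{-1}).
\]
Hence $n\,\delta\dn A+p\,\delta\dn B=0$. Differentiating once more, \eqref{eq:AB} gives $-n\,\delta\dn A+p\,\delta\dn B=0$. So both differences vanish.

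\smallskip\noindent{\bf Step 2. Weights.}
From now on we work on an open set $O'\subset O$ on which $\Vb$ is constant for each device. Let $\tilde V,\tilde n,\tilde p,\tilde N$ be obtained from $V,n,p,N$ by subtracting the constant values that these take on $O'$ at $U=0$. Then $\tilde V=U$ on $O'$. The six functions $\tilde n,\tilde p,\tilde N,\Phi,A,B$ vanish on $O'$, and we give them the weights
\[
\omega(\tilde n)=\omega(B)=\tfrac12,\qquad\omega(\tilde p)=\omega(A)=-\tfrac12,\qquad\omega(\Phi)=\omega(\tilde N)=0 .
\]
By Lemma~\ref{lem:leading}, each such function $u$ satisfies
\begin{equation}\label{eq:weight}
\dot u\equiv\omega(u)\,uE\mod\cS^{-2},\qquad\dn\dot u=\omega(u)(\dn u)\,g+O(k^{-1}).
\end{equation}
Consider monomials in the normal derivatives of these functions, for either device, with coefficients independent of $U$. The weight of a monomial is the sum of the weights of its factors. We have the following \emph{separation principle}. Suppose that a finite sum $\sum_\omega M_\omega$ vanishes on $O'$ for all $U\in\cU_\eps$, where $M_\omega$ collects the monomials of weight $\omega$. Then each $M_\omega$ vanishes. Indeed, repeated differentiation and \eqref{eq:weight} give $\sum_\omega\omega^jM_\omega=0$ for all $j\geq0$, and the Vandermonde matrix is invertible.

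\smallskip\noindent{\bf Step 3. Expansion to order $k^{-2}$.}
Let $u$ be one of $\tilde n,\tilde p,A,B$, let $\omega=\omega(u)$, and set
\[
z=e^{-\omega\tilde V}u,\qquad c_u=\dn z=e^{-\omega U}\dn u .
\]
Since $\omega^2=\frac14$,
\begin{equation}\label{eq:z}
\Delta z=\tfrac14|\nabla V|^2z+e^{-\omega\tilde V}L_u,\qquad L_u:=\Delta u-2\omega\nabla V\cdot\nabla u-\omega u\Delta V .
\end{equation}
We compute $L_u$ from \eqref{eq:nondiv} and \eqref{eq:adj}, using $\Delta V=\lambda^{-2}(\tilde n-\tilde p-\tilde N)$. The result is the middle column of the following table, up to terms that are at least quadratic in the six functions. The coefficients are evaluated at the boundary values of $n$ and $p$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
u&L_u&D_u\\\hline
\tilde n&F_n\tilde n+F_p\tilde p-\lambda^{-2}n\tilde N&-F_p\tilde p+\frac12\lambda^{-2}n\tilde N\\
\tilde p&G_n\tilde n+G_p\tilde p+\lambda^{-2}p\tilde N&G_n\tilde n+\frac12\lambda^{-2}p\tilde N\\
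A&F_nA+G_nB+\lambda^{-2}\Phi&G_nB+\frac12\lambda^{-2}\Phi\\
B&F_pA+G_pB-\lambda^{-2}\Phi&-F_pA+\frac12\lambda^{-2}\Phi
\end{array}
\]
The omitted terms are $O(t^2)$, and their derivatives in $U$ lie in $\cS^{-2}$. The last column is obtained by multiplying each term of weight $\omega'$ in $L_u$ by $\omega'-\omega$. By \eqref{eq:weight}, $\dot L_u-\omega\varphi L_u\equiv D_uE$ modulo $\cS^{-2}$, and $\dot z\in\cS^{-2}$. Differentiating \eqref{eq:z} therefore gives
\begin{equation}\label{eq:zdot}
\Delta\dot z\equiv\tfrac12(\nabla V\cdot\nabla\varphi)\,z+e^{-\omega U}D_uE\mod\cS^{-2}.
\end{equation}

We next show that the first term on the right acts in the same way on all four functions and for both devices. Extend $c_u$ to be independent of $t$. By \eqref{eq:z}, $z$ and $\Delta z$ vanish on $O'$. Hence
\[
z=\rho\,c_u+O(t^3),\qquad\rho:=-t+\tfrac12t^2\Delta t .
\]
Also, $\delta\tilde V$, $\dn\delta\tilde V$ and $\Delta\delta\tilde V$ vanish on $O'$, so $\nabla\delta V=O(t^2)$. Since $\delta\varphi\in\cS^{-3}$, for either device we have
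\[
(\nabla V\cdot\nabla\varphi)\,z\equiv c_u\,\rho\,\nabla V_1\cdot\nabla\varphi_1\mod\cS^{-2}.
\]
Choose $\eta=(k^{-2}P_0+k^{-3}P_1)E$, vanishing on $\Gamma$, with $\Delta\eta\equiv\frac12\rho\,\nabla V_1\cdot\nabla\varphi_1$ modulo $\cS^{-2}$. This is done as in the proof of Lemma~\ref{lem:calculus}. By \eqref{eq:zdot}, \eqref{eq:rules} and $D_u=-t\,\dn D_u+O(t^2)$,
\[
\Delta(\dot z-c_u\eta)\equiv k^{-1}\big(-2i(\xi\cdot\nabla_Tc_u)P_0-s\,e^{-\omega U}\dn D_u\big)E\mod\cS^{-2}.
\]
With $\vartheta=-2i\int_0^\infty P_0e^{-2s}ds$, Lemma~\ref{lem:calculus}(a) yields
\begin{equation}\label{eq:cdot}
\dot c_u=c_u\,\dn\eta+k^{-2}\big(\vartheta\,\xi\cdot\nabla_Tc_u-\tfrac14e^{-\omega U}\dn D_u\big)g+O(k^{-3}).
\end{equation}
Here $\eta$ and $\vartheta$ depend neither on $u$ nor on the device.

\smallskip\noindent{\bf Step 4. Conclusion.}
We know that $\delta c_{\tilde n}=\delta c_{\tilde p}=0$ for all $U$. By \eqref{eq:cdot}, $\delta\dn D_{\tilde n}=\delta\dn D_{\tilde p}=0$. The separation principle gives
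\begin{equation}\label{eq:coef}
(\delta F_p)\,\dn p=0,\qquad(\delta G_n)\,\dn n=0 .
\end{equation}
Next, $H=c_{\tilde n}c_A+c_{\tilde p}c_B$. By \eqref{eq:cdot} and the product rule,
\[
\dot H=2H\,\dn\eta+k^{-2}\big(\vartheta\,\xi\cdot\nabla_TH-\tfrac14K\big)g+O(k^{-3}),
\]
where
\begin{align*}
K&=\dn A\,\dn D_{\tilde n}+\dn n\,\dn D_A+\dn B\,\dn D_{\tilde p}+\dn p\,\dn D_B\\
&=-2F_p\,\dn p\,\dn A+2G_n\,\dn n\,\dn B+\tfrac12\lambda^{-2}\big[\dn\tilde N\,(n\,\dn A+p\,\dn B)+\dn\Phi\,(\dn n+\dn p)\big].
\end{align*}
Since $\delta H=0$ on $O'$ for all $U$, we obtain $\delta K=0$. The first two terms of $K$ have weights $-1$ and $1$, and the others have weights $\pm\frac12$. By the separation principle and \eqref{eq:coef},
\[
F_p\,\dn p\;\delta\dn A=0,\qquad G_n\,\dn n\;\delta\dn B=0,
\]
with $F_p,G_n$ taken for the first device. Suppose that $\delta\dn A$ and $\delta\dn B$ are both nonzero at some point of $O'$. By \eqref{eq:coupling}, one of $\dn n,\dn p$ vanishes there. By \eqref{eq:H}, so does the other. The tangential derivatives of $n$ and $p$ vanish on $O'$, so \eqref{eq:product} follows.
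\end{proof}

We want to use \eqref{eq:product} at $U=0$, where $\nabla n$ and $\nabla p$ may vanish. Call $x\in\Gamma$ \emph{active} if there are points $x_j\to x$ in $\Gamma$ and voltages with $\|U_j\|_{C^3}\to0$ such that $(\nabla n,\nabla p)[U_j](x_j)\ne0$. In the setting of Proposition~\ref{prop:densities}, Theorem~\ref{thm:wp}(b) lets us pass to the limit:
\begin{equation}\label{eq:active}
(\delta\dn A)(\delta\dn B)=0\qquad\text{for $U=0$, at every active point of }O.
\end{equation}

\begin{lem}\label{lem:dichotomy}
If a device is not silent, then every point of $\Gamma$ is active.
\end{lem}
\begin{proof}
If the inactive points were dense, the device would be silent by continuity. So there is a nonempty open set $O_1$ of active points.

Suppose that some point is inactive. Then there are a nonempty open set $O_0\subset\Gamma$ and $\eps>0$ such that $\nabla n=\nabla p=0$ on $O_0$ for all $U\in\cU_\eps$. The sets $O_0$ and $O_1$ are disjoint. Take $0\ne\chi_0\in C_c^\infty(O_0)$ and the balanced data $h=\chi_0\,(0,p,n)$. Then $h\cdot\dn\dot Y=0$ for every $U\in\cU_\eps$ and every direction. By \eqref{eq:green}, $\dn\Phi^h=0$ on $\Gamma\setminus\supp h$ for all these $U$.

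Apply Proposition~\ref{prop:densities} to two copies of the device, with data $h$ and $0$. By \eqref{eq:active} and \eqref{eq:balanced}, at $U=0$ we have
\[
\dn A^h\,\dn B^h=0,\qquad n\,\dn A^h=p\,\dn B^h\qquad\text{on }O_1 .
\]
Thus the solution $(\alpha A^h/\mu_n,\beta B^h/\mu_p)$ of \eqref{eq:Q} has zero Cauchy data on $O_1$. It vanishes by unique continuation, which contradicts $h\ne0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reduction} (Reduction to a linear problem)}
\begin{proof}
By Proposition~\ref{prop:fluxes}, either both devices are silent or neither is.

\smallskip\noindent{\bf Case 1. Neither device is silent.}
All points of $\Gamma$ are active by Lemma~\ref{lem:dichotomy}. Use the same data $h$ for both adjoint solutions. By Proposition~\ref{prop:fluxes} and \eqref{eq:green}, $\delta\dn\Phi=0$ on $\Gamma\setminus\supp h$ for all $U$. Hence \eqref{eq:H} and \eqref{eq:active} hold on that set.

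We first show that $N_1=N_2$ on $\Gamma$. Otherwise $n_1$ and $n_2$ are different constants on $\Gamma$. Since $\nabla n^0=n\nabla V^0$ and $\nabla V^0$ are both the same on $\Gamma$ for the two devices, we get $\nabla V^0=\nabla n^0=\nabla p^0=0$ on $\Gamma$. Fix a real $f\in C_c^\infty(\Gamma)$. Because $\delta\sigma=0$, the data
\[
h=(-\sigma f,\ \mu_nf,\ -\mu_pf)
\]
are balanced for both devices. Let $(\varphi,a,b)$ be the derivative at $U=0$ in the direction $f$; its normal derivative is the same for both devices. The pair $(u,v)$ in \eqref{eq:change} solves \eqref{eq:uv} with data $(-f,f)$. So at $U=0$ we have $(A,B)=-(\mu_nu,\mu_pv)$, and
\[
\delta\dn A=-\mu_n\,\delta(1/n)\,\dn a,\qquad\delta\dn B=-\mu_p\,\delta(1/p)\,\dn b\qquad\text{on }\Gamma\setminus\supp f .
\]
The factors $\delta(1/n)$ and $\delta(1/p)$ are nonzero, so \eqref{eq:active} gives $\dn a\,\dn b=0$. Differentiating \eqref{eq:H} at $U=0$ in the direction $f$, with $h$ fixed, gives
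\[
\mu_n\,\delta(1/n)\,(\dn a)^2+\mu_p\,\delta(1/p)\,(\dn b)^2=0 .
\]
Thus $\dn a=\dn b=0$ on $\Gamma\setminus\supp f$. The devices are then silent, which is a contradiction.

So $N_1=N_2$ on $\Gamma$. As $\delta\dn V^0=0$, the functions $\Psi_1^0$ and $\Psi_2^0$ have the same Cauchy data. The balanced data are also the same for both devices. For any such $h$, \eqref{eq:balanced} and \eqref{eq:active} give, at $U=0$,
\[
n\,\delta\dn A=p\,\delta\dn B,\qquad(\delta\dn A)(\delta\dn B)=0\qquad\text{on }\Gamma\setminus\supp h .
\]
Hence $\delta\dn A=\delta\dn B=0$ there. The components $h_A,h_B$ are arbitrary. By Theorem~\ref{thm:wp}(d) this means that $\Lambda_{Q_1}f=\Lambda_{Q_2}f$ outside $\supp f$, for every $f\in C_c^\infty(\Gamma)^2$. Lemma~\ref{lem:offdiag} gives (I).

\smallskip\noindent{\bf Case 2. Both devices are silent.}
Consider one of them, and let $e=(\alpha,-\beta)|_\Gamma$. Both $\Psi^0$ and $S\Psi^0$ have Cauchy data $(e,0)$. For $f\in C_c^\infty(\Gamma)$ take $(\varphi,a,b)$ and $(u,v)$ as above. Then $\Psi=-(\alpha u,\beta v)$ solves \eqref{eq:Q} with data $fe$. Since the device is silent,
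\[
\Lambda_Q(fe)=(\dn\varphi)\,e\qquad\text{on }\Gamma\setminus\supp f .
\]
Thus $\int_\Gamma\Lambda_Q(fe)\cdot f'e^\perp=0$ whenever $f$ and $f'$ have disjoint supports. By the symmetry of $\Lambda_Q$, the same holds with $e$ and $e^\perp$ exchanged. So $\Lambda_Q$ and $S\Lambda_QS=\Lambda_{SQS}$ agree outside the support of the data. Lemma~\ref{lem:offdiag} gives (II).
\end{proof}

\subsection{Proof of Theorems~\ref{thm:uniqueness} and~\ref{thm:partial} (Uniqueness results)}
\begin{proof}
Let $(Q,Q')$ be $(Q_1,Q_2)$ in case (I) of Theorem~\ref{thm:reduction}, and $(Q_j,S_jQ_jS_j)$ in case (II). Then $\Lambda_Q=\Lambda_{Q'}$. We claim that it suffices to prove $Q=Q'$.

Indeed, in case (I) unique continuation then gives $\Psi^0_1=\Psi^0_2$. Hence $V^0_1=V^0_2$, and $N_1=N_2$ by \eqref{eq:PB}. The off-diagonal entry of $Q$ gives $r_1^0=r_2^0$. This is alternative (i). In case (II), unique continuation gives $S_j\Psi_j^0=\Psi_j^0$ in $\Omega$. So $\alpha_j/\beta_j$ is constant, and hence so are $V_j^0$ and $N_j$. Proposition~\ref{prop:fluxes} gives $\sigma_{N_1}=\sigma_{N_2}$. This is alternative (ii).

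By Green's formula, $\Lambda_Q=\Lambda_{Q'}$ implies
\begin{equation}\label{eq:ident}
\int_\Omega(Q-Q')\Psi\cdot\Psi'=0
\end{equation}
for all solutions $\Psi,\Psi'$ of the two equations with Dirichlet data in $C_c^\infty(\Gamma)^2$.

\smallskip\noindent{\bf Theorem~\ref{thm:uniqueness}.}
Here $\nabla V^0$ is bounded, so $Q,Q'\in L^\infty(\Omega)$. By density, \eqref{eq:ident} holds for all $H^1$ solutions. We follow Sylvester and Uhlmann \cite{SU87}. They show that, for $\theta\in\mathbb C^d$ with $\theta\cdot\theta=0$ and $|\theta|\geq1$, the operator $\Delta+2\theta\cdot\nabla$ has a right inverse of norm $O(|\theta|^{-1})$ on $L^2$ of any fixed ball. Extend the potentials by zero. For constant vectors $e,e'$, a Neumann series gives solutions
\begin{equation}\label{eq:cgo}
\Psi=\exp(\theta\cdot x)\big(e+O_{L^2}(|\theta|^{-1})\big),\qquad\Psi'=\exp(\theta'\cdot x)\big(e'+O_{L^2}(|\theta'|^{-1})\big).
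\end{equation}
Since $d\ge3$, we can let $|\theta|,|\theta'|\to\infty$ while $\theta+\theta'$ stays equal to any given vector of $i\R^d$. Then \eqref{eq:ident} shows that the Fourier transform of $(Q-Q')e\cdot e'$ vanishes. Hence $Q=Q'$.

\smallskip\noindent{\bf Theorem~\ref{thm:partial}(a).}
Here $Q$ and $Q'$ are smooth on $\overline\Omega$. We use the theorem of Imanuvilov and Yamamoto \cite[Theorem~1]{IY}, with zero first order coefficients. It states that, on a smooth bounded planar domain, a smooth matrix potential is determined by the Cauchy data on an arbitrary open arc $\Gamma$ of the $H^1$ solutions that vanish on $\partial\Omega\setminus\Gamma$. By density these Cauchy data are determined by $\Lambda_Q$. Hence $Q=Q'$.

\smallskip\noindent{\bf Theorem~\ref{thm:partial}(b).}
We first show that $Q=Q'$ in a connected collar of $\partial\Omega$. In case (I), $\delta V^0$ has zero Cauchy data on $\Gamma$, and $|\Delta\delta V^0|\le C|\delta V^0|$ in such a collar by \eqref{eq:PB}. So $V_1^0=V_2^0$ and $Q_1=Q_2$ there.

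In case (II), we claim that $N_1$ is constant near $\partial\Omega$ under either hypothesis. Suppose that $N_1\le N_1(x_0)$ in $\Omega$ for some $x_0\in\Gamma$. The comparison principle gives $V_1^0\le V_1^0(x_0)$. Since $\dn V_1^0(x_0)=0$, Hopf's lemma forces $V_1^0$, and so $N_1$, to be constant. A minimum is treated in the same way, and the claim follows. Now $N_1=N_2$ is constant in a collar, and by unique continuation so is $V_j^0$. In the collar, $Q_j=r_j^0\,\ell\ell^T$ with $\ell=(1/\alpha,1/\beta)$ orthogonal to $\Psi_j^0$. This matrix commutes with $S_j$, so again $Q=Q'$ there.

We finish with the Runge argument of Ammari and Uhlmann \cite{AU}. Choose an open set $\Omega'\Subset\Omega$ containing the support of $Q-Q'$, with $\Omega\setminus\overline{\Omega'}$ connected. Suppose that $\Theta\in L^2(\Omega')^2$ annihilates all solutions of $\Delta\Psi=Q\Psi$ with data in $C_c^\infty(\Gamma)^2$. Solve $(\Delta-Q)W=\Theta$ in $\Omega$ with homogeneous boundary conditions. Green's formula gives $\dn W=0$ on $\Gamma$, so $W=0$ outside $\overline{\Omega'}$. Therefore $\Theta$ annihilates every solution defined near $\overline{\Omega'}$. By the Hahn-Banach theorem, such solutions are limits in $L^2(\Omega')$ of solutions with data in $C_c^\infty(\Gamma)^2$. The same holds for $Q'$. Both potentials are bounded near $\overline{\Omega'}$, so the solutions \eqref{eq:cgo} can be constructed there and inserted in \eqref{eq:ident}. Hence $Q=Q'$.
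\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Let $V_*=\frac12\log(\mu_p/\mu_n)$ and $0\ne\phi\in C_c^\infty(\Omega)$. Define $N_\pm$ by \eqref{eq:PB} with $V_\pm^0=V_*\pm\phi$. By uniqueness for \eqref{eq:PB}, these profiles are distinct and nonconstant. Passing from $N_+$ to $N_-$ exchanges $\alpha$ and $\beta$ and leaves $r^0$ unchanged. We have
\[
\Sigma'(0)f=\alpha^2\dn u-\beta^2\dn v,
\]
where $(u,v)$ solves \eqref{eq:uv} with data $(-f,f)$. If $(u,v)$ is this solution for $N_+$, then $(-v,-u)$ is the one for $N_-$. The two currents are equal.
\end{proof}

\begin{rmk}
The restrictions on the geometry in Theorems~\ref{thm:uniqueness} and~\ref{thm:partial} enter only through the linear implication $\Lambda_Q=\Lambda_{Q'}\Rightarrow Q=Q'$. For $d\ge3$, an arbitrary patch $\Gamma$ and no information near the rest of the boundary, we have proved the reduction but not this implication. When $r=0$ the linear problem is scalar, and for smooth coefficients and $\Gamma_I=\emptyset$ it is addressed in the recent preprint \cite{OAI}, which we have not used. Our argument needs the voltage to vary along the set where the current density is measured. It does not cover inputs and outputs on disjoint contacts, or finitely many measurements.
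\end{rmk}

\end{document}
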